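\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\T{\mathcal{T}}
\DeclareMathOperator{\M}{M}

\title[A short proof of Tsakiris's theorem]{A short proof of Tsakiris's theorem on the algebraic matroid of the determinantal variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tsakiris that produces bases of the algebraic matroid of the determinantal variety from relaxed supports of linkage matching fields. One substitution reduces the theorem to the independence of certain linear forms, a result of Whiteley in scene analysis. We prove that independence directly, by differentiating a minimal linear relation. The argument uses only linear algebra and the product rule, and it works over every field.
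\end{abstract}

\maketitle

\section{Introduction} \label{section:Introduction}

\subsection{The determinantal variety}
Which entries of a matrix of bounded rank are algebraically independent? This question underlies low-rank matrix completion \cite{KTT15}. Tsakiris \cite{Tsa24} found a combinatorial sufficient condition that applies to every rank, and established it through the geometry of the Grassmannian. The purpose of this paper is to give an elementary proof of his theorem.

Let $k$ be a field, let $0<r<\min\{m,n\}$, and write $[s]=\{1,\dots,s\}$. Let $Z=(z_{ij})$ be an $m\times n$ matrix of variables and $I_{r+1}(Z)\subset k[Z]$ the ideal of its $(r+1)$-minors. The ring $k[Z]/I_{r+1}(Z)$ is a domain of dimension $r(m+n-r)$ \cite{BV88}. Its spectrum is the determinantal variety $\M(r,m\times n)$.

\subsection{The algebraic matroid} \label{subsection:matroid}
For $\Omega\subseteq[m]\times[n]$, let $k[Z_\Omega]$ be the polynomial ring in the $z_{ij}$ with $(i,j)\in\Omega$. The set $\Omega$ is \emph{independent} in the algebraic matroid of $\M(r,m\times n)$ if
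\[
k[Z_\Omega]\cap I_{r+1}(Z)=0 .
\]
The rank of this matroid is the dimension of the variety. Its \emph{bases} are therefore the independent sets with $r(m+n-r)$ elements.

\begin{notation}
As in \cite{Tsa24}, we put $\omega_j=\{i\in[m]:(i,j)\in\Omega\}$ for $j\in[n]$, and $\Omega_\J=\Omega\cap([m]\times\J)$ for $\J\subseteq[n]$.
\end{notation}

\subsection{Known facts} \label{subsection:known}
Say $m\le n$. For $r=1$ the matroid is graphic \cite{SC10}. It was described for $r=2$ by D.~I.~Bernstein \cite{Ber17}, for $r\ge m-2$ by Tsakiris \cite{Tsa24}, and for $r=m-3$ by Brakensiek, Dhar, Gao, Gopi \& Larson \cite{BDG24}. For arbitrary $r$ there is the sufficient condition of \cite{Tsa24}, recalled below as Theorem \ref{thm:main}. Nicklasson \& Tsakiris \cite{NT25} showed that it is not necessary, even when all rows and columns of $\Omega$ have more than $r$ elements.

The proof in \cite{Tsa24} finds an isolated point in a fiber of the projection onto the entries in $\Omega$, and concludes by semicontinuity of fiber dimension. Its main tool is a system of local coordinates on the Grassmannian due to Sturmfels \& Zelevinsky \cite{SZ93}. It also uses a Gr\"obner basis of $I_{r+1}(Z)$ to discard the columns with $\#\omega_j=r$, a combinatorial reduction of the other columns to sets of size $r+1$, and, for $r=m-1$, the universal Gr\"obner basis theorem of \cite{BZ93}. A version of the theorem for finite completability is proved in \cite{Tsa23}, again through Pl\"ucker coordinates.

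A related count is known in rigidity theory. Whiteley \cite{Whi89} characterized independence for the linear equations that govern the liftings of a generic picture to a scene. Their matroid is the bipartite rigidity matroid of \cite{KNN16} with one parameter equal to $1$. The characterization was found again in coding theory \cite{GHK17}. Dewar, Liwski, Lundqvist \& Mohammadi \cite{DLLM26} have recently derived it for uniform hypergraphs using Hall's marriage theorem; see also \cite[Proposition 2.1]{BGM23}.

\subsection{Results of this paper}

\begin{definition}[\cite{Tsa24}] \label{dfn:SLMF}
The set $\Omega_\J$ is a \emph{relaxed $(1,r,m)$-SLMF} (support of a linkage matching field) if
\begin{equation} \label{eq:count}
\sum_{j\in\J}\max\{\#(\omega_j\cap\I)-r,\,0\}\le\#\I-r
\qquad\text{for all }\I\subseteq[m]\text{ with }\#\I>r,
\end{equation}
with equality for $\I=[m]$.
\end{definition}

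We give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{Tsa24}}] \label{thm:main}
Let $\#\Omega=r(m+n-r)$. Suppose that $[n]$ can be partitioned into sets $\J_1,\dots,\J_r$ such that every $\Omega_{\J_\ell}$ is a relaxed $(1,r,m)$-SLMF. Then $\Omega$ is a base of the algebraic matroid of $\M(r,m\times n)$.
\end{theorem}

Independence needs only the inequalities, and we prove it in that form.

\begin{proposition} \label{prp:independent}
Let $\Omega\subseteq[m]\times[n]$ have any size. Suppose that $[n]$ can be partitioned into sets $\J_1,\dots,\J_r$ such that every $\Omega_{\J_\ell}$ satisfies \eqref{eq:count}. Then $\Omega$ is independent.
\end{proposition}

The proof has two parts. Near a suitable matrix of rank $r$, the linear terms of the entries split into $r$ groups in disjoint variables, one for each $\J_\ell$. Within a group, differentiating a minimal relation leads to a second relation with support in the same set. The two must be proportional, and this forces a violation of \eqref{eq:count}.

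None of the results in section \ref{subsection:known} is used. In particular, we prove the part of Whiteley's theorem that we need, and we do so without matchings, induction, or a reduction to columns of size $r+1$. All ranks, column sizes and fields are treated at once. The only fact we quote is the rank of the matroid, to pass from Proposition \ref{prp:independent} to Theorem \ref{thm:main}.

\subsection{Acknowledgments}
Several ideas are borrowed. The choice of a matrix whose columns are constant on each $\J_\ell$ is from \cite{Tsa24}. Linearizing a matrix factorization is standard in matrix completion \cite{SC10,KTT15}. The statement of Lemma \ref{lem:forms} is one direction of Whiteley's theorem \cite{Whi89}, in homogeneous coordinates. The link between rigidity of circuits and counting conditions is familiar from rigidity in the plane; see \cite{LY82}. Equation \eqref{eq:second} is an infinitesimal analogue of Connelly's principle that a stress of a generic framework is a stress of every equivalent framework \cite{Con05}. What appears to be new is the reduction of Theorem \ref{thm:main} to Whiteley's count, and the proof of that count by rescaling the columns of a minimal relation.

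\subsection{Organization}
Section \ref{section:forms} introduces the linear forms, section \ref{section:Proofs} contains the proofs, and section \ref{section:Examples} illustrates them.

\section{Preliminaries: linear forms attached to the matrix entries} \label{section:forms}

Let $A=(a_{is})$ be an $m\times r$ matrix of variables, with rows $a_1,\dots,a_m$, and let $K=k(A)$ be the field of rational functions in its entries. Any $r$ rows of $A$ are linearly independent over $K$. In further variables $u_i$ and $v_{sj}$, define linear forms over $K$ by
\[
\lambda_{ij}=u_i+\sum_{s\in[r]}a_{is}v_{sj},\qquad (i,j)\in[m]\times[n].
\]
We call a matrix $(w_{ij})$ over $K$ a \emph{relation} if $\sum_{i,j}w_{ij}\lambda_{ij}=0$. Comparing coefficients, this means that
\begin{equation} \label{eq:relation}
\text{(a)}\quad\sum_j w_{ij}=0\ \text{ for every } i,
\qquad\qquad
\text{(b)}\quad\sum_i w_{ij}a_i=0\ \text{ for every } j.
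\end{equation}

The formal partial derivatives $\partial/\partial a_{ps}$ act on $K$ in every characteristic, and they act on linear forms through the coefficients. Thus $\partial\lambda_{ij}/\partial a_{ps}$ equals $v_{sj}$ if $i=p$, and is zero otherwise.

\section{Proofs} \label{section:Proofs}

\subsection{A basic fact}

\begin{lemma} \label{lem:forms}
If $\Omega_\J$ satisfies \eqref{eq:count}, then the forms $\lambda_{ij}$ with $(i,j)\in\Omega_\J$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
Suppose not. Let $C\subseteq\Omega_\J$ index a minimal dependent set of forms, and let $\I$ and $\T$ be the sets of rows and columns that meet $C$. By minimality there is, up to a scalar, exactly one non-zero relation $(w_{ij})_{i\in\I,\,j\in\T}$ vanishing outside $C$, and $w_{ij}\ne0$ for all $(i,j)\in C$. By (\ref{eq:relation}b) the rows $a_i$ with $i\in\I$ are dependent, so $\#\I>r$.

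Let $L\subseteq K^{\I}\times K^{[r]\times\T}$ be the space of common zeros of the $\lambda_{ij}$ with $(i,j)\in C$. We claim that $\dim_K L\le r$. Take a point of $L$, with coordinates $u_i=x_i$ and $v_{sj}=y_{sj}$, and fix $s\in[r]$. For $p\in\I$, applying $\partial/\partial a_{ps}$ to $\sum w_{ij}\lambda_{ij}=0$ gives the identity of linear forms
\[
\sum_{(i,j)\in C}\frac{\partial w_{ij}}{\partial a_{ps}}\,\lambda_{ij}
+\sum_{j\in\T}w_{pj}v_{sj}=0 .
\]
The first sum vanishes at our point, so
\begin{equation} \label{eq:second}
\sum_{j\in\T}w_{pj}\,y_{sj}=0\qquad\text{for every }p\in\I .
\end{equation}
This says that the matrix $(w_{ij}y_{sj})_{i\in\I,\,j\in\T}$ satisfies (\ref{eq:relation}a). It also satisfies (\ref{eq:relation}b), because it arises from $(w_{ij})$ by rescaling columns. Hence it is a relation vanishing outside $C$, and so it equals $(c_sw_{ij})$ for some $c_s\in K$. Every column in $\T$ meets $C$, so $y_{sj}=c_s$ for all $j\in\T$. Every row in $\I$ meets $C$, so the equations $\lambda_{ij}=0$ now give $x_i=-\sum_s a_{is}c_s$ for all $i\in\I$. The point is thus a linear function of $c_1,\dots,c_r$, which proves the claim.

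The forms indexed by $C$ have rank $\#C-1$ and involve $\#\I+r\,\#\T$ variables. By the claim, $\#C-1\ge\#\I+r\,\#\T-r$. Therefore
\[
\sum_{j\in\T}\big(\#(\omega_j\cap\I)-r\big)\ \ge\ \#C-r\,\#\T\ >\ \#\I-r,
\]
which contradicts \eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prp:independent}}
Let $B$ be the $r\times n$ matrix whose $j$th column is the $\ell$th standard basis vector whenever $j\in\J_\ell$. Let $U=(u_{is})$ and $V=(v_{sj})$ be $m\times r$ and $r\times n$ matrices of variables over $K$, and put
\[
X=(A+U)(B+V)=AB+(UB+AV)+UV .
\]
Since $X$ has rank at most $r$, every element of $I_{r+1}(Z)$ vanishes at $X$.

For $j\in\J_\ell$ we have
\[
(UB+AV)_{ij}=u_{i\ell}+\sum_{s\in[r]}a_{is}v_{sj},
\]
which is $\lambda_{ij}$ with $u_i$ renamed $u_{i\ell}$. By Lemma \ref{lem:forms}, the entries of $UB+AV$ indexed by one $\Omega_{\J_\ell}$ are linearly independent over $K$. Different values of $\ell$ involve disjoint sets of variables. So all the entries indexed by $\Omega$ are linearly independent, and a linear change of coordinates in $K[U,V]$ turns them into distinct variables.

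Now let $0\ne f\in k[Z_\Omega]$. Let $h$ be the non-zero homogeneous component of least degree of the translate $f(AB+Z)\in K[Z_\Omega]$. Then, in $K[U,V]$,
\[
f(X)=h(UB+AV)+(\text{terms of degree greater than }\deg h),
\]
and $h(UB+AV)\ne0$ by the previous paragraph. Thus $f(X)\ne0$, and $f\notin I_{r+1}(Z)$. This proves Proposition \ref{prp:independent}. In Theorem \ref{thm:main} the independent set $\Omega$ has $r(m+n-r)$ elements, so it is a base. \qed

\section{Examples} \label{section:Examples}

\begin{example}
Here is the smallest instance of the differentiation in Lemma \ref{lem:forms}. Let $r=1$ and $C=[2]\times[2]$, so that $\lambda_{ij}=u_i+a_iv_j$. The minimal relation is
\[
a_2(\lambda_{11}-\lambda_{12})-a_1(\lambda_{21}-\lambda_{22})=0 .
\]
Its derivative with respect to $a_1$ is $-(\lambda_{21}-\lambda_{22})+a_2(v_1-v_2)=0$. Hence $v_1=v_2$ on $L$, and $\dim_K L=1$. Accordingly, \eqref{eq:count} fails for $\I=[2]$, where it would read $2\le1$.
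\end{example}

\begin{example}
Lemma \ref{lem:forms} becomes false if $A$ is replaced by a matrix of constants any $r$ of whose rows are independent. Let $k=\mathbb{Q}$, $r=2$ and $m=6$. Index the rows by the pairs $\{p,q\}\subset[4]$, and for $j\in[4]$ let $\omega_j$ consist of the three pairs containing $j$. Any $1,2,3,4$ of these columns cover $3,5,6,6$ rows respectively, so \eqref{eq:count} holds.

Put $(t_1,t_2,t_3,t_4)=(0,1,2,4)$ and $a_{\{p,q\}}=(1,t_p+t_q)$. Any two of these rows are independent. The $12$ forms in $14$ variables vanish on a plane on which $(v_{1j},v_{2j})$ does not depend on $j$. They also vanish at the point
\[
u_{\{p,q\}}=-t_pt_q,\qquad (v_{1j},v_{2j})=(-t_j^2,\,t_j),
\]
so their rank is at most $11$. Differentiation is the step of the proof that uses more about $A$ than the independence of any $r$ rows.
\end{example}

\begin{example}
Take $r=2$ and the pattern of \cite[Example 3]{Tsa24}, with $\J_1=\{1,2\}$ and $\J_2=\{3,4,5\}$. The indicator matrix of $\Omega$ and the matrix $B$ are
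\[
\Omega=\begin{bmatrix}
1&0&0&1&1\\
1&0&1&1&0\\
1&0&0&0&1\\
1&1&1&1&0\\
1&1&0&1&1\\
0&1&0&1&0
\end{bmatrix},
\qquad
B=\begin{bmatrix}1&1&0&0&0\\0&0&1&1&1\end{bmatrix}.
\]
Each $\J_\ell$ has two columns with more than two elements, and these share exactly two rows, so \eqref{eq:count} holds. The entries of $UB+AV$ indexed by $\Omega$ split into $8$ independent forms in $10$ variables and $10$ independent forms in $12$ other variables. Since $18=\dim\M(2,6\times5)$, the set $\Omega$ is a base. The third column, which has only $r$ elements, needs no separate treatment.
\end{example}

\begin{thebibliography}{DLLM26}

\bibitem[BDG$^+$24]{BDG24}
J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi, and M.~Larson, \emph{Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes}, arXiv:2405.00778 (2024).

\bibitem[Ber17]{Ber17}
D.~I. Bernstein, \emph{Completion of tree metrics and rank 2 matrices}, Linear Algebra and its Applications \textbf{533} (2017), 1--13.

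\bibitem[BGM23]{BGM23}
J.~Brakensiek, S.~Gopi, and V.~Makam, \emph{Generic Reed--Solomon codes achieve list-decoding capacity}, Proceedings of the ACM Symposium on Theory of Computing, 2023; arXiv:2206.05256.

\bibitem[BV88]{BV88}
W.~Bruns and U.~Vetter, \emph{Determinantal Rings}, Lecture Notes in Mathematics, vol.~1327, Springer, 1988.

\bibitem[BZ93]{BZ93}
D.~Bernstein and A.~Zelevinsky, \emph{Combinatorics of maximal minors}, Journal of Algebraic Combinatorics \textbf{2} (1993), 111--121.

\bibitem[Con05]{Con05}
R.~Connelly, \emph{Generic global rigidity}, Discrete \& Computational Geometry \textbf{33} (2005), 549--563.

\bibitem[DLLM26]{DLLM26}
S.~Dewar, E.~Liwski, S.~Lundqvist, and F.~Mohammadi, \emph{Matroid liftability and Oxley--Wang derived matroids, with connections to scene analysis}, arXiv:2610.01854 (2026).

\bibitem[GHK$^+$17]{GHK17}
P.~Gopalan, G.~Hu, S.~Kopparty, S.~Saraf, C.~Wang, and S.~Yekhanin, \emph{Maximally recoverable codes for grid-like topologies}, Proceedings of the ACM--SIAM Symposium on Discrete Algorithms, 2017.

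\bibitem[KNN16]{KNN16}
G.~Kalai, E.~Nevo, and I.~Novik, \emph{Bipartite rigidity}, Transactions of the American Mathematical Society \textbf{368} (2016), 5515--5545.

\bibitem[KTT15]{KTT15}
F.~J. Kir\'aly, L.~Theran, and R.~Tomioka, \emph{The algebraic combinatorial approach for low-rank matrix completion}, Journal of Machine Learning Research \textbf{16} (2015), 1391--1436.

\bibitem[LY82]{LY82}
L.~Lov\'asz and Y.~Yemini, \emph{On generic rigidity in the plane}, SIAM Journal on Algebraic and Discrete Methods \textbf{3} (1982), 91--98.

\bibitem[NT25]{NT25}
L.~Nicklasson and M.~C. Tsakiris, \emph{On the determinantal matroid}, arXiv:2502.18222 (2025).

\bibitem[SC10]{SC10}
A.~Singer and M.~Cucuringu, \emph{Uniqueness of low-rank matrix completion by rigidity theory}, SIAM Journal on Matrix Analysis and Applications \textbf{31} (2010), 1621--1641.

\bibitem[SZ93]{SZ93}
B.~Sturmfels and A.~Zelevinsky, \emph{Maximal minors and their leading terms}, Advances in Mathematics \textbf{98} (1993), 65--112.

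\bibitem[Tsa23]{Tsa23}
M.~C. Tsakiris, \emph{Low-rank matrix completion theory via Pl\"ucker coordinates}, IEEE Transactions on Pattern Analysis and Machine Intelligence \textbf{45} (2023); arXiv:2004.12430.

\bibitem[Tsa24]{Tsa24}
M.~C. Tsakiris, \emph{Results on the algebraic matroid of the determinantal variety}, Transactions of the American Mathematical Society \textbf{377} (2024); arXiv:2002.05082.

\bibitem[Whi89]{Whi89}
W.~Whiteley, \emph{A matroid on hypergraphs, with applications in scene analysis and geometry}, Discrete \& Computational Geometry \textbf{4} (1989), 75--95.

\end{thebibliography}

\end{document}
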